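\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\vv}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Sharp Lower Bound for the Lifetime of Conditioned Brownian Motion
in Symmetric Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Let $D$ be a bounded convex planar domain with area $|D|$, and let $\Lambda(D)$ be the
supremum of the expected lifetimes of all Doob-conditioned Brownian motions in $D$.
If $D$ is centrally symmetric, then
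$$\Lambda(D)\ge \frac{4\log 2-2}{\pi}\,|D|,$$
with equality only for discs. No other symmetry can replace this one: the inequality holds
for all convex domains invariant under a closed group $\Gamma\subset O(2)$ if and only if
$-{\rm Id}\in\Gamma$. Among triangles, $\pi\Lambda(D)/|D|$ has minimum $3/4$, attained only
by the equilateral ones. Its infimum over all convex domains lies strictly between
$0.698$ and $3/4$.
\end{abstract}

\section{Introduction}

Let $D\subset\mathbb C$ be a bounded domain, and let $G_D$ be the Green function of
$\frac12\Delta$ in $D$ with the Dirichlet boundary condition. For a positive harmonic
function $h$ on $D$, denote by $\E_x^h$ the expectation for Doob's $h$-transform of the
killed Brownian motion started at $x\in D$. The mean occupation measure of this process has
density $G_D(x,\cdot)h/h(x)$, so its lifetime $\tau$ satisfies
$$\E_x^h\tau=\frac1{h(x)}\int_D G_D(x,y)h(y)\dd y.$$
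Consider the maximal expected lifetime and the normalized area
$$\Lambda(D):=\sup_{x,h}\E_x^h\tau,\qquad a_D:=\frac{|D|}{\pi}.$$
The ratio $\Lambda(D)/a_D$ is invariant under similarities.

Cranston and McConnell \cite{CM} discovered that this ratio is bounded above by a universal
constant, see also \cite{Chung}. Griffin, McConnell and Verchota \cite{GMV} found the sharp
form for simply connected domains:
\begin{equation}\label{UP}\Lambda(D)\le a_D.\end{equation}
No reverse inequality holds in general, but Xu \cite{Xu} proved one for the class
$\mathcal K$ of bounded convex domains; that is,
$$\gamma:=\inf_{D\in\mathcal K}\frac{\Lambda(D)}{a_D}>0.$$

We study the sharp form of this reverse inequality. The natural candidate for the extremal
domain is the disc, whose ratio is
$$\kappa_0:=4\log2-2=0.7725\ldots,$$
see \cite{GMV,DGS}. Ba\~nuelos and Carroll \cite{BC} gave several equivalent formulations of
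the expected lower bound and proved a special case. Kawohl and Sweers \cite{KS} then found,
with the help of numerical computation, a sector-like convex domain with a smaller ratio
than the disc. Such a domain has no centre of symmetry. To our knowledge, it has remained
open whether the disc is extremal among symmetric convex domains.

Our first theorem answers this question for every symmetry group. For $D\in\mathcal K$ and
a conformal map $F$ from the unit disc $\D$ onto $D$, let
$$R_D:=\max_{z\in\D}\,(1-|z|^2)|F'(z)|$$
be the maximal conformal radius. One has $R_D^2\le a_D$, with equality only for discs.
Put $\kappa_2:=36\log2-24=0.9532\ldots$.

\begin{thm}\label{T1}
Let $\Gamma$ be a closed subgroup of $O(2)$. The inequality
\begin{equation}\label{MAIN}\Lambda(D)\ge\kappa_0\,a_D\end{equation}
holds for all $\Gamma$-invariant $D\in\mathcal K$ if and only if $-{\rm Id}\in\Gamma$.
Moreover, every centrally symmetric $D\in\mathcal K$ satisfies
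\begin{equation}\label{STAB}
\Lambda(D)\ge \kappa_0\,a_D+(\kappa_2-\kappa_0)(a_D-R_D^2),
\end{equation}
and for such $D$ equality holds in \eqref{MAIN} if and only if $D$ is a disc.
\end{thm}

The second theorem assumes no symmetry.

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Every $D\in\mathcal K$ satisfies $\Lambda(D)\ge a_D-\frac13R_D^2$.
\item[$(2)$] Every triangle $D$ satisfies $\Lambda(D)\ge\frac34a_D$, with equality if and
only if it is equilateral.
\item[$(3)$] We have
$$0.6985\ldots=\frac{12\log2-6}{12\log2-5}\le\gamma<\frac34.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.}
(1) We do not determine the exact value of $\gamma$. Theorem \ref{T2} shows that it is
attained neither by the disc nor by a triangle. The best earlier explicit lower bound we
know of is $\gamma\ge\frac12$, see \cite{GMV,BC}. None of our proofs uses numerical
computation.

(2) By \eqref{UP} and Theorem \ref{T2}(1), we have $0\le a_D-\Lambda(D)\le\frac13R_D^2$ on
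$\mathcal K$. Since $R_D$ is at most four times the inradius, every sequence of convex
domains with fixed area and inradius tending to zero is extremizing for \eqref{UP}.

(3) Consider the system $-\Delta u=f-\lambda v$, $-\Delta v=f$ in $D$, with zero boundary
values. Let $\lambda_c(D)$ be the largest $\lambda$ for which $f\ge0$ implies $u\ge0$. Then
$$\frac2{\lambda_c(D)}=\sup_{x\ne y}\int_D\frac{G_D(x,z)G_D(z,y)}{G_D(x,y)}\dd z\ge\Lambda(D),$$
and equality holds for discs by \cite{DGS}. So Theorem \ref{T1} implies that the disc is the
unique maximizer of $\lambda_c$ among centrally symmetric convex domains of given area.

\medskip

Section 2 expresses $\Lambda(D)$ through pairs of boundary points and introduces the
curvature measure of $\partial D$. Section 3 contains the upper bounds, for perturbed discs,
the equilateral triangle and rounded triangles. In Section 4 we obtain the lower bounds by
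choosing the two boundary points at random according to the curvature measure.

\section{Preparations}

Let $\T:=\partial\D$. For $D\in\mathcal K$ and a conformal map $F$ from $\D$ onto $D$, write
\begin{equation}\label{COEF}
F'(z)=\sum_{n=0}^\infty c_nz^n,\qquad p_n:=\frac{|c_n|^2}{n+1},\qquad
\text{so that}\quad a_D=\sum_{n=0}^\infty p_n.
\end{equation}
We denote by $\langle\varphi\rangle_s$ the mean of $\varphi$ over the circle $|z|^2=s$, and
by $A$ the Lebesgue measure. Thus
$\frac1\pi\int_\D\varphi\dd A=\int_0^1\langle\varphi\rangle_s\dd s$. For
$g=\sum_k g_kz^k$ let
\begin{equation}\label{NORM}
\|g\|^2:=\frac1\pi\int_\D(1-|z|^2)^2|g|^2\dd A=\sum_{k=0}^\infty\frac{2|g_k|^2}{(k+1)(k+2)(k+3)}.
\end{equation}
We will also use the function
$$q(s):=\frac{1-s}{1+s},\qquad\text{for which}\quad 2\int_0^1q(s)\dd s=\kappa_0.$$

For $z\in\D$ and $\xi\in\T$, define
$$P_z(\xi):=\frac{1-|z|^2}{|\xi-z|^2},\qquad
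B_z(\xi):=\frac{1-\bar z\xi}{\xi-z}=-\bar z+\frac{1-|z|^2}{\xi-z}.$$
Then $|B_z(\xi)|=1$ and $|B_z(\xi)-B_z(\eta)|^2=|\xi-\eta|^2P_z(\xi)P_z(\eta)$. The expected
duration of the Brownian excursion from $F(\xi)$ to $F(\eta)$ is
\begin{equation}\label{TT}
\begin{split}
T(\xi,\eta)&:=\frac{|\xi-\eta|^2}{2\pi}\int_\D P_z(\xi)P_z(\eta)|F'|^2\dd A\\
&=\frac1\pi\int_\D\Big(1-\re\big\{B_z(\xi)\overline{B_z(\eta)}\big\}\Big)|F'|^2\dd A
=\frac12\Big\|\frac{F'}{\xi-z}-\frac{F'}{\eta-z}\Big\|^2.
\end{split}
\end{equation}
By dominated convergence, $T$ is continuous on $\T^2$. The quantity $|B_z(\xi)-B_z(\eta)|$ is
unchanged when a conformal or anticonformal automorphism of $\D$ is applied to $z,\xi,\eta$.
Hence $T$, as a function of the two points of $\partial D$, does not depend on the choice of
$F$ and is invariant under the isometries of $D$.

The next lemma is due to \cite{GMV}. We include a short proof.

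\begin{lem}\label{L1} $\Lambda(D)=\max_{\T^2}T$. \end{lem}

\begin{proof}
Let $\xi\ne\eta$. As $r\uparrow1$,
$$\frac{G_\D(r\xi,z)P_z(\eta)}{P_{r\xi}(\eta)}\to\frac{|\xi-\eta|^2}{2\pi}P_z(\xi)P_z(\eta),
\qquad z\in\D.$$
So the conformal invariance of the Green function and Fatou's lemma give
$\Lambda(D)\ge T(\xi,\eta)$.

For the converse, by the Herglotz representation it suffices to consider minimal harmonic
functions $h$. Given $x$ and $h$, we choose $F$ such that $F(0)=x$ and
$h(F(z))=h(x)P_z(1)$. Write $F'(z)/(1-z^2)=\sum_kg_kz^k$ and $g_{-1}:=0$. By Parseval's
identity,
$$\E_x^h\tau=\frac1\pi\int_\D\log\frac1{|z|}\,(1-|z|^2)\Big|\frac{F'}{1-z}\Big|^2\dd A
=\frac12\sum_{k=0}^\infty w_k|g_k+g_{k-1}|^2,$$
where $w_k:=(k+1)^{-2}-(k+2)^{-2}$. Let $t_k:=(k+1)(k+3)$. With the convention $0/0=0$, the
Cauchy--Schwarz inequality yields
$$|g_k+g_{k-1}|^2\le(t_k+t_{k-1})\Big(\frac{|g_k|^2}{t_k}+\frac{|g_{k-1}|^2}{t_{k-1}}\Big).$$
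For $m:=k+2$ we have $w_k(t_k+t_{k-1})=\frac2{m-1}+\frac2m-w_k$, so that
$$w_k(t_k+t_{k-1})+w_{k+1}(t_{k+1}+t_k)=\frac4m+\frac{4m(m^2-2)}{(m^2-1)^2}\le\frac8m.$$
Therefore, by \eqref{NORM} and \eqref{TT},
$$\E_x^h\tau\le\sum_{k=0}^\infty\frac{4|g_k|^2}{(k+1)(k+2)(k+3)}=T(-1,1).\qedhere$$
\end{proof}

We now bring in convexity. By Study's criterion (see \cite[Section 2.5]{Duren}), a locally
univalent holomorphic function $F$ maps $\D$ conformally onto a convex domain if and only
if $\re(1+zF''/F')>0$. So, for $D\in\mathcal K$ there is a probability measure $\mu$ on $\T$
such that
\begin{equation}\label{MU}
H(z):=\re\Big(1+\frac{zF''(z)}{F'(z)}\Big)=\int_\T P_z(\xi)\,\mu({\rm d}\xi),\qquad
\frac{F''(z)}{2F'(z)}=\int_\T\frac{\mu({\rm d}\xi)}{\xi-z}.
\end{equation}
This is the normalized curvature measure of $\partial D$, carried to $\T$ by $F^{-1}$. For a
polygon with interior angles $\theta_j$, the Schwarz--Christoffel formula shows that $\mu$
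consists of atoms of mass $(\pi-\theta_j)/(2\pi)$ at the preimages of the vertices. The
following identity already contains the known bound $\gamma\ge\frac12$.

\begin{lem}\label{L2}
For every $\xi\in\T$, we have $\int_\T T(\xi,\eta)\,\mu({\rm d}\eta)=\frac12a_D$.
\end{lem}

\begin{proof}
Let $\Phi:=(1-|z|^2)^2|F'|^2$. By \eqref{MU} and the definition of $B_z$,
$$|F'|^2\int_\T B_z(\eta)\,\mu({\rm d}\eta)=\frac{\partial_z\Phi}{2(1-|z|^2)},\qquad
\partial_z\frac{\overline{B_z(\xi)}}{1-|z|^2}=-\frac1{(1-|z|^2)^2}.$$
Integrating by parts on $\{|z|^2<s\}$, we obtain
$$\int_{\{|z|^2<s\}}\overline{B_z(\xi)}\Big(\int_\T B_z(\eta)\,\mu({\rm d}\eta)\Big)|F'|^2\dd A
=\frac12\int_{\{|z|^2<s\}}|F'|^2\dd A+O\big((1-s)\langle|F'|^2\rangle_s\big).$$
The error term tends to zero as $s\uparrow1$, since $\langle|F'|^2\rangle_s$ is increasing
and integrable in $s$. It remains to insert this in the second expression in \eqref{TT}.
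\end{proof}

\section{Upper bound estimates}

We start with the disc and its perturbations of odd order.

\begin{lem}\label{L3}
We have $\Lambda(\D)=\kappa_0$. Moreover, there exists $N_0$ such that for any odd
$N\ge N_0$ and any $c\in(0,\frac1{N+1}]$, the function $F(z)=z+\frac c{N+1}z^{N+1}$ maps
$\D$ conformally onto a domain $D\in\mathcal K$ with $\Lambda(D)<\kappa_0a_D$.
\end{lem}

\begin{proof}
Let $N$ be odd and $0\le c\le\frac1{N+1}$. Then $|zF''/F'|<1$ on $\D$, so $D\in\mathcal K$,
and $a_D=1+\frac{c^2}{N+1}$. Any two distinct points of $\T$ can be written as
$$\xi=\e^{\ii(\alpha+\delta)},\qquad\eta=-\e^{\ii(\alpha-\delta)},\qquad|\delta|<\frac\pi2.$$
Put $t:=\tan\delta$, $u:=s\xi\bar\eta=-s\e^{2\ii\delta}$ and $q=q(s)$. Then
$|\xi-\eta|=2\cos\delta$ and
$$|1-u|^2=(1-s)^2+4s\cos^2\delta=(1+s)^2(1+q^2t^2)\cos^2\delta.$$
The Fourier expansion of the Poisson kernel gives
$\langle P_z(\xi)P_z(\eta)\rangle_s=(1-s^2)/|1-u|^2$. Since $N$ is odd, it also gives
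\begin{align*}
\langle z^NP_z(\xi)P_z(\eta)\rangle_s
&=s^N\bigg\{\sum_{k=0}^N\xi^k\eta^{N-k}+\frac{\xi^Nu}{1-u}+\frac{\eta^N\bar u}{1-\bar u}\bigg\}\\
&=\ii\e^{\ii N\alpha}s^N\bigg\{\frac{\sin((N+1)\delta)}{\cos\delta}
 +2\im\frac{\e^{\ii N\delta}u}{1-u}\bigg\}\\
&=\ii\e^{\ii N\alpha}s^N\,\frac{1-s^2}{|1-u|^2}\,\big\{\sin(N\delta)+qt\cos(N\delta)\big\}.
\end{align*}
As $|F'|^2=1+2c\re z^N+c^2|z|^{2N}$, it follows from \eqref{TT} that
\begin{equation}\label{EX}
T(\xi,\eta)=2\int_0^1\frac q{1+q^2t^2}
\Big[1+c^2s^N-2cs^N\sin(N\alpha)\big\{\sin(N\delta)+qt\cos(N\delta)\big\}\Big]\dd s.
\end{equation}
For $c=0$ the maximum is attained at $t=0$ and equals $\kappa_0$. By Lemma \ref{L1}, this
proves the first assertion.

Next, let $K:=\int_0^1q^3\dd s>0$. Because $q\le1-s\le1$, we have
$$\frac q{1+q^2t^2}\le q-q^3\sin^2\delta,\qquad
\frac{|\sin(N\delta)|+q|t|}{1+q^2t^2}\le(N+1)|\sin\delta|,$$
and $\int_0^1s^Nq\dd s\le\frac1{(N+1)(N+2)}$. Hence \eqref{EX} implies
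\begin{align*}
T(\xi,\eta)&\le\kappa_0-2K\sin^2\delta+\frac{4c|\sin\delta|}{N+2}+\frac{2c^2}{(N+1)(N+2)}\\
&\le\kappa_0+\frac{2(1+K^{-1})}{N+2}\cdot\frac{c^2}{N+1}.
\end{align*}
So it suffices to take $N_0$ with $2(1+K^{-1})<\kappa_0(N_0+2)$.
\end{proof}

In the next three lemmas $D$ is an equilateral triangle, scaled so that $a_D=\frac43$. We
parametrize $\partial D$ by $\R\cup\{\infty\}$ through a conformal map $\Psi$ from the upper
half plane $\mathbb H$ onto $D$, such that the vertices correspond to
$\mathcal V:=\{0,1,\infty\}$. With the convention $1/\infty=0$, formula \eqref{TT} becomes
\begin{equation}\label{TH}
T(x,y)=\frac2\pi\int_{\mathbb H}(\im\zeta)^2\Big|\frac1{\zeta-x}-\frac1{\zeta-y}\Big|^2
|\Psi'(\zeta)|^2\dd A(\zeta).
\end{equation}
By the symmetry of $D$, the function $T$ is invariant under the six M\"obius maps which
permute $\mathcal V$. Lemma \ref{L2} reads $\sum_{v\in\mathcal V}T(x,v)=2$. In particular,
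$T=1$ at every pair of distinct vertices. Thus the continuous functions
$u_v:=1-T(\cdot,v)$ satisfy
\begin{equation}\label{BAR}
u_0+u_1+u_\infty=1,\qquad u_v(v')=1_{\{v=v'\}},\quad v,v'\in\mathcal V.
\end{equation}
The key observation is that $T$ solves a closed system of differential equations.

\begin{lem}\label{L4}
For $y\in\R\cup\{\infty\}$ and $x\in\R\setminus\{0,1,y\}$,
\begin{equation}\label{ODE}
\partial_xT(x,y)=-\frac23\sum_{v\in\mathcal V}\Big(\frac1{x-v}-\frac1{x-y}\Big)
\big\{T(x,y)+T(x,v)-T(y,v)\big\}.
\end{equation}
\end{lem}

\begin{proof}
The form $(\frac1{x-v}-\frac1{x-y})\dd x$ is invariant under M\"obius maps applied to
$x,v,y$. So we may send $y$ to $\infty$, at the cost of moving $\mathcal V$. Then
$\Psi'(\zeta)=C\prod_v(\zeta-v)^{-2/3}$, where $v$ runs over the two or three finite points
of $\mathcal V$, and
$$T(x,\infty)=\frac2\pi\int_{\mathbb H}\frac{(\im\zeta)^2}{|\zeta|^2}|\Psi'(\zeta+x)|^2\dd A(\zeta).$$
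Locally uniformly in $x\notin\mathcal V$, the $x$-derivative of the integrand is
$O((\im\zeta)^{-1/3})$ on bounded sets and $O(|\zeta|^{-11/3})$ at infinity. We may therefore
differentiate under the integral sign to get
$$\partial_xT(x,\infty)=-\frac23\sum_v\frac2\pi\int_{\mathbb H}
\frac{(\im\zeta)^2}{|\zeta-x|^2}\,\re\frac2{\zeta-v}\,|\Psi'(\zeta)|^2\dd A(\zeta).$$
Now \eqref{ODE} follows from \eqref{TH} and the identity
$$\frac{x-v}{|\zeta-x|^2}\,\re\frac2{\zeta-v}
=\frac1{|\zeta-x|^2}+\Big|\frac1{\zeta-x}-\frac1{\zeta-v}\Big|^2-\frac1{|\zeta-v|^2}.\qedhere$$
\end{proof}

\begin{lem}\label{L5}
For $x\in(0,1)$,
\begin{equation}\label{UB}
u_\infty(x)\ge\frac29x(1-x),\qquad u_1(x)\ge\frac23x,\qquad u_0(x)\ge\frac23(1-x).
\end{equation}
Consequently, $0<u_v(x)<1$ for all $v\in\mathcal V$ and $x\notin\mathcal V$.
\end{lem}

\begin{proof}
Let $\rho(x):=x(1-x)$. Taking $y\in\mathcal V$ in \eqref{ODE} and using \eqref{BAR}, we find
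that on $(0,1)$,
$$u_\infty'=\frac23\Big(\frac{u_1}x-\frac{u_0}{1-x}\Big),\quad
u_1'=\frac23\Big(\frac{u_\infty}\rho+\frac{u_0}{1-x}\Big),\quad
u_0'=-\frac23\Big(\frac{u_\infty}\rho+\frac{u_1}x\Big).$$
Differentiating $\rho u_\infty'=\frac23\{(1-x)u_1-xu_0\}$ once more, we arrive at
$$\mathcal Lu_\infty=\frac29,\qquad\text{where}\quad
\mathcal Lu:=-(\rho u')'+\Big(\frac4{9\rho}+\frac29\Big)u.$$
On the other hand, $\mathcal L\rho=\frac{56}9\rho-\frac59\le1$. So the function
$u_\infty-\frac29\rho$, which vanishes at $0$ and $1$, satisfies
$\mathcal L(u_\infty-\frac29\rho)\ge0$. It cannot have a negative minimum, and the first
inequality in \eqref{UB} follows.

Since $u_\infty\ge0$, we have
$$u_1'\ge\frac{2(u_\infty+u_0)}{3(1-x)}=\frac{2(1-u_1)}{3(1-x)},\qquad u_1(0)=0.$$
Hence $1-u_1(x)\le(1-x)^{2/3}\le1-\frac23x$, which is the second inequality. The third one
follows from $u_0(x)=u_1(1-x)$. The last assertion is implied by \eqref{BAR}, \eqref{UB} and
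the symmetry of $D$.
\end{proof}

\begin{lem}\label{L6}
We have $T\le1$, with equality only at pairs of distinct vertices. In particular,
$\Lambda(D)=\frac34a_D$.
\end{lem}

\begin{proof}
Let $M:=\max T\ge1$ be attained at $(x,y)$; then $x\ne y$. If one of $x,y$ is a vertex, so is
the other by Lemma \ref{L5}. Assume that neither is a vertex. Then both partial derivatives
of $T$ vanish at $(x,y)$. The numbers $d_v:=u_v(y)-u_v(x)$ add up to zero, so \eqref{ODE}
gives
$$\frac{M+d_0}x+\frac{M+d_1}{x-1}=\frac{3M}{x-y},\qquad
\frac{M-d_0}y+\frac{M-d_1}{y-1}=\frac{3M}{y-x}.$$
Multiplying these equations by $x-1$ and $y-1$ respectively and adding them, we eliminate
$d_1$ and obtain
\begin{equation}\label{CRIT}u_0(x)-u_0(y)=M\,\frac{x+y-xy}{y-x}.\end{equation}
The left side is smaller than $1$ by Lemma \ref{L5}. We distinguish two cases.

(a) The points lie on the same side. By symmetry we may assume $0<x<y<1$. Then
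$x+y-xy>y-x$, which contradicts \eqref{CRIT}.

(b) The points lie on different sides. By symmetry we may assume $x=-\alpha$ and $y=1+\beta$
with $0<\alpha\le\beta$. Then
$$\frac{x+y-xy}{y-x}=1-\frac{\alpha(1-\beta)}{1+\alpha+\beta},$$
so \eqref{CRIT} forces $\beta<1$. Let $t:=\frac\alpha{1+\alpha}$ and $t':=\frac\beta{1+\beta}$.
We have $0<t\le t'<\frac12$ and $t\le\beta$. Thus \eqref{CRIT} yields
\begin{equation}\label{LOW}u_0(x)-u_0(y)\ge1-t(1-\beta)\ge1-t(1-t).\end{equation}
The symmetries $\zeta\mapsto\zeta/(\zeta-1)$ and $\zeta\mapsto1-1/\zeta$ show that
$u_0(x)=u_0(t)$ and $u_0(y)=u_\infty(t')$. By \eqref{BAR} and \eqref{UB},
$$u_0(x)-u_0(y)=1-u_1(t)-u_\infty(t)-u_\infty(t')\le1-\frac23t-\frac49t(1-t)<1-t(1-t).$$
This contradicts \eqref{LOW}. So $x$ and $y$ are vertices and $M=1$. The value of
$\Lambda(D)$ now follows from Lemma \ref{L1}.
\end{proof}

Finally, we show that rounding the corners lowers the ratio further.

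\begin{prp}\label{P1} $\gamma<\frac34$. \end{prp}

\begin{proof}
For $\vv\ge0$, let $F_\vv$ be a primitive of
$$F_\vv'(z)=(1-\e^{-3\vv}z^3)^{-2/3}=\sum_{n=0}^\infty c_n\e^{-n\vv}z^n.$$
Here $c_n=0$ unless $3$ divides $n$, and $0<c_{3j}\sim C_0j^{-1/3}$ for some $C_0>0$. The map
$F_0$ sends $\D$ onto an equilateral triangle, whose vertices are the images of
$1,\omega,\omega^2$ for $\omega:=\e^{2\pi\ii/3}$. By Study's criterion,
$D_\vv:=F_\vv(\D)\in\mathcal K$. We write $T_\vv$ and $a_\vv$ for the associated quantities.

(a) Since $F_\vv'\to F_0'$ in $L^2(\D)$, we have $T_\vv\to T_0$ uniformly as $\vv\to0$. By
Lemma \ref{L6} and symmetry, $T_\vv$ attains its maximum at a pair
$(\e^{\ii t_\vv},\omega\e^{\ii t_\vv'})$ with $t_\vv,t_\vv'\to0$. According to \eqref{TT},
$$T_\vv(\xi,\eta)=\frac12\Big\|\frac{F_\vv'}{\xi-z}\Big\|^2
+\frac12\Big\|\frac{F_\vv'}{\eta-z}\Big\|^2
-\frac1\pi\re\int_\D\frac{(1-|z|^2)^2}{(\xi-z)(\bar\eta-\bar z)}|F_\vv'|^2\dd A.$$
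When $|\xi-\eta|\ge1$, the kernel in the last integral is $O(1-|z|)$, and its derivatives in
$\xi$ and $\eta$ are bounded. Moreover,
$\big|\partial_\vv|F_\vv'|^2\big|\le4|F_\vv'|^2/(1-|z|)$ and $a_\vv\le a_0$. So this integral
is Lipschitz in $(\vv,\xi,\eta)$ near $(0,1,\omega)$.

For the other two terms, \eqref{NORM} gives
$$Q(\vv,t):=\Big\|\frac{F_0'}{1-z}\Big\|^2-\Big\|\frac{F_\vv'}{\e^{\ii t}-z}\Big\|^2
=\sum_{m,n=0}^\infty\frac{c_mc_n\{1-\e^{-(m+n)\vv}\cos((m-n)t)\}}{(m\vee n+1)(m\vee n+2)},$$
which has period $2\pi/3$ in $t$. As $T_0(1,\omega)=\frac34a_0$, Lemma \ref{L1} provides a
constant $C>0$ such that for small $\vv$,
\begin{equation}\label{RND}
\Lambda(D_\vv)\le\frac34a_0-\frac12Q(\vv,t_\vv)-\frac12Q(\vv,t_\vv')+C(\vv+|t_\vv|+|t_\vv'|).
\end{equation}

(b) Let $I:=\int_0^\infty x^{-5/3}(1-\e^{-x})\dd x$. From $c_{3j}\sim C_0j^{-1/3}$ and dominated
convergence for the corresponding Riemann sums, we obtain, as $\vv\to0$,
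\begin{align*}
a_0-a_\vv&=\sum_{n=0}^\infty\frac{c_n^2(1-\e^{-2n\vv})}{n+1}\sim\frac{C_0^2I}3(6\vv)^{2/3},\\
Q(\vv,0)&\sim\frac{C_0^2}9\int_0^\infty\!\!\int_0^\infty
\frac{1-\e^{-3\vv(x+y)}}{(xy)^{1/3}(x\vee y)^2}\dd x\dd y
=\frac{2C_0^2I}9(3\vv)^{2/3}\int_0^1\frac{(1+r)^{2/3}}{r^{1/3}}\dd r.
\end{align*}
By concavity, $(\frac{1+r}2)^{2/3}\ge2^{-2/3}(1-r)+r\ge\frac35+\frac25r$ on $[0,1]$. Therefore,
\begin{equation}\label{RAT}
\lim_{\vv\to0}\frac{Q(\vv,0)}{a_0-a_\vv}=\frac23\int_0^1r^{-1/3}\Big(\frac{1+r}2\Big)^{2/3}\dd r
\ge\frac35+\frac4{25}>\frac34.
\end{equation}

(c) Termwise comparison shows that $Q(\vv,t)\ge Q(\vv,0)$ and $Q(\vv,t)\ge\frac12Q(0,t)$.
Keeping only the terms with $n|t|\le1$ and $2\le m|t|\le3$, we find a constant $c>0$ such that
$Q(0,t)\ge c|t|^{2/3}$ for small $|t|$. Together with (b), this gives
$\vv+|t|=o(Q(\vv,t))$ as $(\vv,t)\to0$. So \eqref{RND} and \eqref{RAT} imply, for small
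$\vv>0$,
$$\Lambda(D_\vv)\le\frac34a_0-(1-o(1))Q(\vv,0)<\frac34a_0-\frac34(a_0-a_\vv)=\frac34a_\vv.\qedhere$$
\end{proof}

\section{Lower bound estimates and the cases of equality}

By Lemma \ref{L1}, $\Lambda(D)$ is at least the mean of $T$ under any probability measure on
$\T^2$. For a symmetric domain we take antipodal pairs distributed according to the curvature
measure.

\begin{prp}\label{P2}
Every centrally symmetric $D\in\mathcal K$ satisfies \eqref{STAB}.
\end{prp}

\begin{proof}
We may assume $D=-D$ and $F(0)=0$. By the uniqueness in the Riemann mapping theorem, $F$ is
odd. So $p_1=0$, and the function $H$ in \eqref{MU} is even. From
$P_z(\xi)^{-1}+P_z(-\xi)^{-1}=2/q(|z|^2)$ and \eqref{TT}, we get
\begin{equation}\label{ANT}
T(\xi,-\xi)=\frac1\pi\int_\D q(|z|^2)\big\{P_z(\xi)+P_{-z}(\xi)\big\}|F'|^2\dd A.
\end{equation}
Integration against $\mu$ turns the bracket into $H(z)+H(-z)=2H(z)$. Moreover,
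$$\langle H|F'|^2\rangle_s=\re\big\langle(zF')'\,\overline{F'}\big\rangle_s
=\sum_{n=0}^\infty(n+1)^2p_ns^n.$$
Hence, by Tonelli's theorem,
$$\Lambda(D)\ge\int_\T T(\xi,-\xi)\,\mu({\rm d}\xi)=\sum_{n=0}^\infty\kappa_np_n,\qquad
\kappa_n:=2(n+1)^2\int_0^1s^nq(s)\dd s.$$
Let $\chi(s):=4s/(1+s)^2$. Integration by parts shows that
$$\kappa_n=(n+1)\int_0^1s^n\chi(s)\dd s=\int_0^1\chi\big(r^{1/(n+1)}\big)\dd r.$$
For $n=0$ and $n=2$ these are the constants defined in Section 1. Since $\chi$ is increasing
on $[0,1]$, the sequence $\kappa_n$ is increasing. Using \eqref{COEF}, $p_1=0$ and
$p_0\le R_D^2$, we conclude that
$$\Lambda(D)\ge\kappa_0p_0+\kappa_2(a_D-p_0)\ge\kappa_0a_D+(\kappa_2-\kappa_0)(a_D-R_D^2).\qedhere$$
\end{proof}

Without symmetry, we draw both points from $\mu$ and favour pairs which are far apart.

\begin{prp}\label{P3}
For every $D\in\mathcal K$,
\begin{equation}\label{GEN}
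\Lambda(D)\ge\max\Big\{\kappa_0R_D^2,\ a_D-\frac13R_D^2\Big\}.
\end{equation}
\end{prp}

\begin{proof}
Choose $F$ such that $(1-|z|^2)|F'(z)|$ is maximal at $z=0$. Then $p_0=R_D^2$ and $F''(0)=0$.
Formula \eqref{ANT} does not use the symmetry of $D$. Averaging it over $\xi$ with the uniform
measure gives
$$\Lambda(D)\ge2\int_0^1q(s)\langle|F'|^2\rangle_s\dd s\ge\kappa_0R_D^2.$$

Next, $F''(0)=0$ and \eqref{MU} imply $\int_\T\xi\,\mu({\rm d}\xi)=0$. So
$$\nu({\rm d}\xi,{\rm d}\eta):=\{1-\re(\xi\bar\eta)\}\,\mu({\rm d}\xi)\,\mu({\rm d}\eta)$$
is a probability measure on $\T^2$, and \eqref{MU} yields
\begin{align*}
b_+(z)&:=\int_\T\xi B_z(\xi)\,\mu({\rm d}\xi)=(1-|z|^2)\Big(1+\frac{zF''}{2F'}\Big),\\
b_-(z)&:=\int_\T\bar\xi B_z(\xi)\,\mu({\rm d}\xi)=(1-|z|^2)\frac{F''}{2zF'}.
\end{align*}
Since $2\re X\re Y=\re(XY)+\re(\bar XY)$ for complex $X$ and $Y$, we have
$$\int_{\T^2}\re(\xi\bar\eta)\,\re\big\{B_z(\xi)\overline{B_z(\eta)}\big\}\,
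\mu({\rm d}\xi)\,\mu({\rm d}\eta)=\frac{|b_+(z)|^2+|b_-(z)|^2}2.$$
Combining this with \eqref{TT}, Lemma \ref{L2} and \eqref{NORM}, we derive
\begin{align*}
\Lambda(D)\ge\int_{\T^2}T\dd\nu
&=\frac{a_D}2+\frac12\Big\|F'+\frac{zF''}2\Big\|^2+\frac12\Big\|\frac{F''}{2z}\Big\|^2\\
&=\frac{a_D}2+\sum_{n=0}^\infty\frac{(n+2)p_n}{4(n+3)}+\sum_{n=2}^\infty\frac{np_n}{4(n-1)}\\
&=a_D-\frac{p_0}3+\sum_{n=2}^\infty\frac{p_n}{(n-1)(n+3)},
\end{align*}
where the last step uses $p_1=0$. This proves \eqref{GEN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For centrally symmetric $D\in\mathcal K$, Proposition \ref{P2} gives \eqref{STAB}, and hence
\eqref{MAIN}. Equality in \eqref{MAIN} forces $a_D=R_D^2$, so that $D$ is a disc. Discs do give
equality, by Lemma \ref{L3}. In particular, \eqref{MAIN} holds for all $\Gamma$-invariant
$D\in\mathcal K$ when $-{\rm Id}\in\Gamma$.

Now let $-{\rm Id}\notin\Gamma$. As $\Gamma$ is closed, its rotations form a cyclic group of
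odd order $n$. After a rotation of the coordinates, $\Gamma$ is contained in the group
generated by $z\mapsto\e^{2\pi\ii/n}z$ and $z\mapsto\bar z$. Let $N\ge N_0$ be an odd multiple
of $n$. The function $z+\frac c{N+1}z^{N+1}$ commutes with both generators. So the domains in
Lemma \ref{L3} are $\Gamma$-invariant, and they violate \eqref{MAIN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assertion (1) is contained in \eqref{GEN}.

For a triangle, $\mu$ has three atoms, with masses $m_1,m_2,m_3$. Since $T$ vanishes on the
diagonal, Lemmas \ref{L1} and \ref{L2} give
$$\frac{a_D}2=\int_{\T^2}T\dd(\mu\otimes\mu)\le(1-m_1^2-m_2^2-m_3^2)\,\Lambda(D)\le\frac23\Lambda(D).$$
The last inequality is strict unless the three angles are equal. Together with Lemma
\ref{L6}, this proves (2).

Finally, \eqref{GEN} implies
$$a_D\le\Lambda(D)+\frac13R_D^2\le\Big(1+\frac1{3\kappa_0}\Big)\Lambda(D),\qquad D\in\mathcal K,$$
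which is the lower bound in (3). The upper bound is Proposition \ref{P1}.
\end{proof}

\end{document}
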